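\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}

\begin{document}

\title{Relic graviton noise is not squeezed below the vacuum in the detectable bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relic gravitons are usually taken to reach us in a pure squeezed state, and their noise has been proposed as evidence for gravitons. We calculate the noise correlation with the primordial plasma and the cubic graviton vertex included. Viscous fluctuations in the radiation era raise the variance of the squeezed quadrature to $16\pi\eta/s$ times its vacuum value, where $\eta/s$ is the ratio of shear viscosity to entropy density. Newton's constant and the frequency drop out. For $\eta/s>1/16\pi$ every initial state becomes a mixture of coherent states, and this threshold is sharp. The photon gas at $T\simeq30$ keV has the same effect between $10^{-9}$ Hz and $0.03$ Hz, whatever happened earlier. For modes that enter the horizon before the radiation era, in a stage with constant $0\le w\le1$, the lowest-order self-interaction allows sub-vacuum noise only if $\Omega_0<1.1\times10^{-15}(\nu/100\,{\rm Hz})^{5/2}$. In these cosmologies no relic signal within reach of LISA, LIGO-O5 or the Einstein Telescope is squeezed below the vacuum.
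\end{abstract}

\maketitle

\section{Introduction}

No experiment has yet shown that gravitational radiation is quantized. Single gravitons appear to be out of reach \cite{dyson}, so attention has turned to highly occupied nonclassical states. The expansion of the universe prepares such a state, the squeezed vacuum \cite{gs}, and squeezing enhances the noise that gravitons induce in a detector \cite{pwz,kst}. Zhang, Fan and Lai \cite{zfl} evaluated this noise in Grishchuk's model of the expansion stages \cite{grishchuk}. They found spectra within reach of LISA, LIGO-O5 and the Einstein Telescope (ET), and suggested that such a spectrum might confirm the quantum noise of gravitons.

The best-known objections concern the observer. Allen, Flanagan and Papa \cite{afp} showed that a realistic experiment is too short to see the non-stationarity of the noise. Carney, Domcke and Rodd \cite{cdr} showed that nonclassical signatures are suppressed by the detector efficiency. Miyauchi et al.\ \cite{miyauchi} showed, for Gaussian states, that the wave packet accessible to a detector is thermal because its partner travels the other way. These arguments leave the full graviton state pure and squeezed.

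Other work addresses the state itself. Criteria for classicality have been studied in parametrized models of decoherence \cite{campo,haque}, and nonlinear decoherence has been calculated during inflation \cite{gong,burgess,micheli}. Closest to our question, Takeda and Tanaka \cite{tt} modelled the matter after inflation by a free thermal scalar and calculated the loss of interference between two given wave amplitudes. The real plasma is collisional. Its damping \cite{hawking,baym} and emission \cite{gl,klose,drewes} of gravitational waves are known, and we take them as input. A very recent preprint on quantum Brownian motion of geometry \cite{qbm} draws on the same literature. Its text was not available to us, so we cannot exclude an overlap, in particular with Secs.~\ref{sec:corr} and \ref{sec:visc}.

In this work we derive three lower bounds on the quietest quadrature of the relic field. The first two hold for every initial state, Gaussian or not. They show that the full state in a frequency band, partner modes included, is a mixture of coherent states. They therefore apply even to an ideal detector with access to all of space. The third treats the squeezed vacuum at the remaining frequencies.

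\section{The correlation of quantum noise in a plasma}
\label{sec:corr}

We set $\hbar=c=k_B=1$ and use the metric
\begin{equation}
ds^2=a^2(\tau)\left[-d\tau^2+(e^{h})_{ij}dx^idx^j\right],
\end{equation}
with $h_{ij}$ transverse and traceless and $a=1$ today. A comoving wavenumber $k$ has physical frequency $\omega=k/a$ and present frequency $\nu=k/2\pi$. We expand $h_{ij}/\sqrt{32\pi G}$ in real orthonormal standing waves with amplitudes $\phi$. Two-mode squeezing of $\pm{\bf k}$ is then single-mode squeezing of each standing wave. The quadratures
\begin{equation}
Q=a\sqrt{k}\,\phi,\qquad P=a\phi'/\sqrt{k}
\end{equation}
obey $[Q,P]=i$ and have vacuum variance $1/2$ inside the horizon.

The linearized Einstein equation has the source $16\pi Ga^2\Pi_{ij}$. In a fluid at temperature $T\gg\omega$ the anisotropic stress is $\Pi_{ij}=-\eta h'_{ij}/a+S_{ij}$, with $\langle S_{12}(x)S_{12}(x')\rangle=2\eta T\delta^4(x-x')$ in local physical coordinates \cite{ll,gl}. The projection of $S_{ij}$ on one normalized mode has correlator $4\eta Ta^{-4}\delta(\tau-\tau')$. Multiplying it by $\sqrt{8\pi G}\,a^4$ gives the force $F$ in
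\begin{equation}
\begin{gathered}
(a^2\phi')'+\gamma a^2\phi'+k^2a^2\phi=F,\qquad \gamma=16\pi G\eta a,\\
\langle F(\tau)F(\tau')\rangle=2\gamma a^3T\,\delta(\tau-\tau').
\end{gathered}
\label{langevin}
\end{equation}
All correlators are symmetrized.

We make the standard assumptions of fluctuating hydrodynamics and kinetic theory. The plasma is in local equilibrium and responds linearly. Its noise is Gaussian, independent for different modes, and independent of the graviton state at the start of the interval considered.

Equation (\ref{langevin}) is linear. Over any interval it sends $R=(Q,P)^T$ to $XR$ plus a Gaussian random vector, whose covariance we call $Y$. The characteristic function $\chi(j)=\langle e^{ij\cdot R}\rangle$ and the covariance $\Sigma$ of the state transform as
\begin{equation}
\begin{split}
\chi_{\rm out}(j)&=\chi_{\rm in}(X^Tj)\,e^{-j^TYj/2},\\
\Sigma_{\rm out}&=X\Sigma_{\rm in}X^T+Y,
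\end{split}
\label{channel}
\end{equation}
with $D\equiv\det X=e^{-\int\gamma d\tau}\le1$.

Let $V_+\ge V_-$ be the eigenvalues of $\Sigma$ today, and let $\theta_k$ be the angle of its major axis. For a homogeneous, isotropic and unpolarized state of zero mean, the sum over modes gives
\begin{multline}
\langle h_{ij}(t)h_{ij}(t')\rangle=\frac{16G}{\pi}\int k\,dk\,\big[(V_++V_-)\cos k(t-t')\\
+(V_+-V_-)\cos\big(k(t+t')-2\theta_k\big)\big].
\end{multline}
The occupation number is $n=(V_++V_--1)/2$, and $d\rho/d\ln k=k^4n/\pi^2$. The present spectrum is therefore $\Omega_0=n\,\Omega_1$, where
\begin{equation}
\Omega_1=\frac{128\pi^3G\nu^4}{3H_0^2}=7.9\times10^{-49}\Big(\frac{\nu}{\rm Hz}\Big)^4
\label{omega1}
\end{equation}
for $H_0=2.2\times10^{-18}\,{\rm s}^{-1}$. The pure state $V_\pm=e^{\pm2r}/2$ gives the spectrum $\Omega_0\propto\nu^4e^{2r}$ of Ref.~\cite{zfl}.

The spectrum thus measures $V_+$. A Gaussian state differs from a classical ensemble of coherent waves only if $V_-<1/2$, so $V_-$ is the quantity we need.

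\section{One picture for all initial states}
\label{sec:crit}

Let $y_+\ge y_-$ be the eigenvalues of $Y$. Equation (\ref{channel}) gives $V_-\ge y_-$ for every input. The bound is approached by an input strongly squeezed along $X^Te_-$, where $e_-$ is the eigenvector of $y_-$. Hence $y_-$ is the exact noise floor.

A stronger conclusion follows if
\begin{equation}
y_->\tfrac12,\qquad (2y_+-1)(2y_--1)\ge D^2 .
\label{crit}
\end{equation}
This is the nonclassicality-breaking condition of Ivan, Sabapathy and Simon \cite{iss}, and $y_-\ge1$ is sufficient for it. We recall the argument.

Under (\ref{crit}) the matrix $Z=X^{-1}(Y-\frac12)X^{-T}$ is positive and has $\det Z\ge1/4$. It is therefore the covariance of a Gaussian state. The phase-space translates of this state, divided by $2\pi$, form a measurement $M(\alpha)$, $\alpha\in\mathbb R^2$, which reads $R$ with Gaussian error $Z$. Suppose we make this measurement and then prepare the coherent state centered at $X\alpha$. The total added covariance is $XZX^T+\frac12=Y$, so the procedure reproduces (\ref{channel}) exactly.

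Applying this to each mode in a band gives
\begin{equation}
\rho_{\rm out}=\int d\alpha\;|X\alpha\rangle\langle X\alpha|\otimes{\rm Tr}_{\rm band}\big[M(\alpha)\rho_{\rm in}\big].
\label{mp}
\end{equation}
Here $\alpha$ now collects all the modes, and $\rho_{\rm in}$ may include any spectator system. We call such an output \emph{classical}. Its Glauber--Sudarshan distribution is nonnegative. It has no sub-vacuum quadrature, no sub-Poissonian counting statistics, and no entanglement among its modes or with the spectator.

Classicality persists during later linear propagation inside the horizon. Phase shifts, lensing, attenuation and added classical waves all map coherent states to mixtures of coherent states. Residual pair creation is suppressed by $aH/k$ and is harmless when $y_->1$. In that case the same construction can prepare displaced thermal states of variance $y_--\frac12$, and these stay classical under any squeezing with $e^{2r}\le2y_--1$.

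\section{The squeezed factor}

We use the stages of Refs.~\cite{grishchuk,zfl}. Inflation is followed by a z-stage with constant equation of state $w$, then by the radiation-dominated e-stage, and then by the matter era. We write $2\pi\nu_s$ for the value of $aH$ at the start of the e-stage. Nucleosynthesis requires $\nu_s>10^{-11}$ Hz. If the e-stage starts at a temperature $T_s$ above the electroweak scale, then $\nu_s\simeq2.65\times10^{-8}(T_s/{\rm GeV})$ Hz.

\subsection{The boundary from viscosity}
\label{sec:visc}

In the e-stage we choose the origin of time so that $a\propto\tau$, and take $aT$ and $\bar\eta=\eta/s$ constant. Since $\rho=\frac34sT$, the Friedmann equation reads $\tau^{-2}=2\pi Ga^2sT$. It follows that
\begin{equation}
\gamma\,aT=8\bar\eta/\tau^2 .
\end{equation}
Newton's constant cancels because the plasma that shakes the mode also drives the expansion. With $x=k\tau=k/aH$, Eq.~(\ref{langevin}) becomes
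\begin{equation}
\begin{gathered}
Q_{xx}+Q=-\frac{\epsilon}{x^2}\Big(Q_x-\frac{Q}{x}\Big)+f,\\
\langle f(x)f(x')\rangle=\frac{16\bar\eta}{x^2}\,\delta(x-x'),
\end{gathered}
\label{xeq}
\end{equation}
where $\epsilon=8\bar\eta\,\omega/T$. For the Standard Model $\epsilon\simeq4\times10^{-10}\bar\eta\,(\nu/{\rm Hz})$. The relaxation time is of order $\bar\eta/T$, so hydrodynamics applies when $\epsilon\ll1$ and $x\gg\epsilon$.

Put $Q=A\sin x+B\cos x$ and $Q_x=A\cos x-B\sin x$. The canonical pair $(B,A)$ is a rotation of $(Q,P)$ at $x\gg1$. Inflation amplifies $A$ and squeezes $B$. The $x$-derivative of $(A,B)^T$ is $u=(\cos x,-\sin x)^T$ times the right side of (\ref{xeq}). Without the friction term, the noise accumulated on $[x_i,x_f]$ is therefore
\begin{equation}
Y^0=16\bar\eta\int_{x_i}^{x_f}\frac{dx}{x^2}\,uu^T,
\label{Y0}
\end{equation}
with eigenvalues
\begin{equation}
y^0_\pm=8\bar\eta\left[\frac1{x_i}-\frac1{x_f}\pm\left|\int_{x_i}^{x_f}\frac{e^{2ix}}{x^2}dx\right|\right].
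\label{ypm}
\end{equation}

Friction adds to the equation for $(A,B)$ a matrix of norm at most $\epsilon(x^{-2}+x^{-3})$. It replaces $u$ in (\ref{Y0}) by $Uu$, where the propagator obeys $\|U-1\|\le e^\delta-1$ with $\delta=\epsilon(x_i^{-1}+\frac12x_i^{-2})$. The triangle inequality in $L^2(dx/x^2)$, applied to each direction in phase space, gives
\begin{equation}
\Big|\sqrt{y_\pm}-\sqrt{y^0_\pm}\Big|\le(e^\delta-1)\sqrt{16\bar\eta/x_i}.
\label{fric}
\end{equation}

Consider first a mode that enters the horizon well within the e-stage. We let $\epsilon\to0$ and then take $x_i\ll1\ll x_f$. The $AA$ entry of $Y^0/16\bar\eta$ is $x_i^{-1}+O(1)$, and the $AB$ entry is $O(\ln x_i)$. The $BB$ entry is $\int_0^\infty x^{-2}\sin^2x\,dx=\pi/2$, up to $O(x_i+x_f^{-1})$. The off-diagonal entry shifts the smaller eigenvalue only by $O(x_i\ln^2x_i)$. Thus $y_+\to\infty$, while
\begin{equation}
\boxed{\ \frac{y_-}{1/2}\;\to\;16\pi\,\frac{\eta}{s}\ }
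\label{floor}
\end{equation}

For $\eta/s>1/16\pi$, condition (\ref{crit}) holds and every initial state becomes classical. For $\eta/s<1/16\pi$, a state strongly squeezed in $B$ leaves the stage with $V_-<1/2$, so the threshold is sharp. A fluid at the conjectured minimum $\eta/s=1/4\pi$ \cite{kss} already has a floor of four times the vacuum variance.

We do not need that conjecture. Above $160$ GeV the Standard Model has $s=46.8\,T^3$ and the estimated viscosity \cite{gl,amy}
\begin{equation}
\eta\simeq\frac{16T^3}{g_1^4\ln(5T/m_{D})},\qquad m_{D}=\sqrt{11/6}\,g_1T .
\end{equation}
The hypercharge coupling $g_1^2$ runs from $0.13$ to about $0.17$ at $T=4\times10^{11}$ GeV, where a $10$ kHz mode enters the horizon. Hence $5\lesssim\bar\eta\lesssim9$, and the floor (\ref{floor}) is several hundred times the vacuum variance.

We also need a bound at finite $x_i$. Rotating the contour to $x=x_i+it$ gives $|\int_{x_i}^\infty e^{2ix}x^{-2}dx|\le1/(2x_i^2)$. The part of (\ref{Y0}) beyond $x_f$ has trace $16\bar\eta/x_f$. Therefore
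\begin{equation}
y^0_-\ge\frac{8\bar\eta}{x_i}\Big(1-\frac1{2x_i}\Big)-\frac{16\bar\eta}{x_f}.
\label{finite}
\end{equation}
The integrand of (\ref{Y0}) is a positive matrix, so a varying $\bar\eta$ may be replaced by its minimum.

Choose $x_i=\max(1,\nu/\nu_s)$, since earlier evolution only changes the input. End the interval at $160$ GeV, so that $x_f\ge7\times10^3$ for $\nu\ge0.03$ Hz. For $\bar\eta\ge5$ and $x_i\le30$, Eq.~(\ref{finite}) gives $y^0_-\ge1.29$. The right side of (\ref{fric}) is below $10^{-3}$ up to $10$ kHz. Every initial state therefore becomes classical in the band
\begin{equation}
0.03\ {\rm Hz}\le\nu\le\min(30\,\nu_s,\ 10\ {\rm kHz}).
\label{band2}
\end{equation}

\subsection{The boundary from photons}

The value of $\nu_s$ is unknown, but lower frequencies can be treated without it. During $e^+e^-$ annihilation the photon collision rate drops through the frequency of the wave, and the noise peaks at that moment. This regime requires kinetic theory.

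Far inside the horizon, Eq.~(\ref{langevin}) holds on average over an oscillation with $\eta$ replaced by \cite{gl}
\begin{equation}
\eta(\omega)=\frac1{2T}\int d^4x\,e^{i\omega(t-x_3)}\langle T_{12}(x)T_{12}(0)\rangle .
\end{equation}
The noise is shared equally by the two quadratures, so $y_+=y_-=y$ with
\begin{equation}
y=\int dt\;16\pi G\,\eta(\omega)\,\frac{T}{\omega}.
\label{y}
\end{equation}
Attenuation changes this by a relative amount of order $y\omega/T$, which is below $10^{-10}$ for the bounds quoted here.

Write a perturbation of the photon distribution as $f_0(1+f_0)g$, where $f_0$ is the Planck distribution and $g$ is a matrix in polarization. Define
\begin{equation}
(g,\tilde g)=\frac1T\int\frac{d^3\ell}{(2\pi)^3}\,f_0(1+f_0)\,{\rm tr}\,g^\dagger\tilde g .
\end{equation}
Let $\mu$ and $\varphi$ be the polar cosine and the azimuth of the photon momentum $\bm\ell$ about ${\bf k}$. The linearized Boltzmann equation is $\partial_tg=-(C+i\omega\mu)g$. The collision operator $C$ is self-adjoint, and it is strictly positive in the tensor sector.

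The stress $T_{12}$ corresponds to $S=\frac12\ell(1-\mu^2)\sin2\varphi$. Its correlator at wavenumber $\omega$ and time $t>0$ is $T(S,e^{-(C+i\omega\mu)t}S)$. Hence
\begin{equation}
\eta(\omega)={\rm Re}\,(S,g)=(g,Cg),
\end{equation}
where $g$ solves $[C-i\omega(1-\mu)]g=S$.

We can bound this without solving for $g$. Set $\psi=S/(1-\mu)$. The equation for $g$ gives
\begin{equation}
(\psi,S)=(\psi+i\omega C^{-1}S,\;Cg).
\end{equation}
Apply the Cauchy--Schwarz inequality for the form $(\cdot,C\,\cdot)$. The cross terms cancel because $(\psi,S)$ is real, and we obtain
\begin{equation}
\eta(\omega)\ge\frac{(\psi,S)^2}{(\psi,C\psi)+\omega^2(S,C^{-1}S)} .
\label{cs}
\end{equation}

Integration by parts gives $(\ell,\ell)=12p_\gamma$, where $p_\gamma$ is the photon pressure. The angular averages then give
\begin{equation}
(S,S)=\tfrac45p_\gamma,\quad(\psi,S)=p_\gamma,\quad(\psi,\psi)=2p_\gamma .
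\end{equation}
For Thomson scattering at rate $\Gamma_T$, including polarization, the tensor collision operator is \cite{huwhite}
\begin{equation}
C=\Gamma_T\big[1-\tfrac7{10}|E)(E|\big].
\end{equation}
Here $E$ is the unit vector with components $(1,-\sqrt6)/\sqrt7$ along the normalized intensity quadrupole $S/\|S\|$ and the polarization quadrupole. Both $\psi$ and $S$ are unpolarized, so
\begin{equation}
\begin{split}
(\psi,C\psi)&=\Gamma_Tp_\gamma\big(2-\tfrac1{10}\cdot\tfrac54\big)=\tfrac{15}8\Gamma_Tp_\gamma,\\
(S,C^{-1}S)&=\frac{4p_\gamma}{5\Gamma_T}\big(1+\tfrac17\cdot\tfrac73\big)=\frac{16p_\gamma}{15\Gamma_T}.
\end{split}
\label{moments}
\end{equation}
The second line is the known photon viscosity. Equation (\ref{cs}) becomes
\begin{equation}
\eta(\omega)\ge\frac{p_\gamma}{2\sqrt2\,\omega\cosh v},\qquad e^{-v}=\frac{15\,\Gamma_T}{8\sqrt2\,\omega}.
\end{equation}

Let $\xi=m_e/T$. For $\xi\gtrsim14$ the pairs carry negligible entropy, so $aT=T_0=2.7255$ K. The expansion rate is $H=H_m/\xi^2$, where $H_m^2=4\pi^3g_*Gm_e^4/45$ and $g_*=3.38$. We also have $16\pi Gp_\gamma=4H^2/g_*$ and $dt=d\xi/(\xi H)$. For $\xi\lesssim25$ the pairs still dominate the opacity, and
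\begin{equation}
\Gamma_T=4\sigma_T(m_eT/2\pi)^{3/2}e^{-\xi}.
\end{equation}
Substituting in (\ref{y}), we find
\begin{equation}
\begin{gathered}
y\ge\frac{\nu_\gamma^2}{\nu^2}\int\frac{d\xi}{2\sqrt2\,\xi^2\cosh v},\\
v=\xi+\tfrac12\ln\xi-\ln(\nu_c/\nu),
\end{gathered}
\end{equation}
with the constants
\begin{equation}
\begin{split}
\nu_\gamma&=\frac{T_0}{2\pi}\sqrt{\frac{4H_m}{g_*m_e}}=0.698\ {\rm Hz},\\
\nu_c&=\frac{15\,\sigma_Tm_e^2T_0}{2\sqrt2\,(2\pi)^{5/2}}=8.53\times10^6\ {\rm Hz}.
\end{split}
\end{equation}

Now $d\xi/\xi^2=dv/[\xi(\xi+\frac12)]$. The factor $1/[\xi(\xi+\frac12)]$ is convex in $v$, because its derivative $-(2+1/2\xi)/(\xi+\frac12)^3$ is increasing. We keep only $|v|\le4$, use $\int_{-4}^4dv/\cosh v=3.068$, and apply Jensen's inequality. The result is
\begin{equation}
\boxed{\ y\ge\frac{1.08}{\xi_*(\xi_*+\frac12)}\Big(\frac{\nu_\gamma}{\nu}\Big)^2\ }
\label{photon}
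\end{equation}
where $\xi_*$ solves $v=0$.

At $3$ mHz we have $\xi_*=20.3$ and $y>130$. At $0.03$ Hz we have $\xi_*=18.0$ and $y>1.7$, collected between $T=36$ keV and $23$ keV. On this fixed interval the right side of (\ref{cs}) grows as $\omega$ decreases. Hence $y>1.7\,(0.03\,{\rm Hz}/\nu)$ at lower frequencies, as long as the wave oscillates quickly compared with the changes of the medium. The latter rate is $\xi H$, which corresponds to about $10^{-11}$ Hz today.

The two quantities in (\ref{moments}) have relativistic corrections of order $T/m_e$. A common rescaling of $C$ only shifts $\xi_*$ logarithmically. The conclusion $y\ge1$ would survive even if both quantities were $70\%$ larger. Every initial state therefore becomes classical in the band
\begin{equation}
10^{-9}\ {\rm Hz}\le\nu\le0.03\ {\rm Hz}.
\label{band1}
\end{equation}
This uses nothing about the universe at temperatures above $40$ keV.

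\subsection{The boundary from self-interaction}

Modes with $\nu>30\nu_s$ enter the horizon in the z-stage, and the plasma bounds need not reach them. For these we take the initial state to be the usual squeezed vacuum, with the mode far outside the horizon when the z-stage begins. We work to lowest order in the primordial tensor power ${\cal P}(k)$, defined by $\langle h_{ij}h_{ij}\rangle=\int{\cal P}\,d\ln k$. Reference \cite{zfl} argued that self-interaction does not contribute to the noise. This is a good approximation for $V_+$, but it fails for $V_-$.

To cubic order the tensor Lagrangian is \cite{maldacena,gao}
\begin{multline}
{\cal L}=\frac{a^2}{64\pi G}\big[h_{ij}'^2-(\partial_lh_{ij})^2\\
+(2h_{ik}h_{jl}-h_{ij}h_{kl})\partial_k\partial_lh_{ij}\big].
\end{multline}
We first recall its helicity vertex \cite{skn}. Take three waves whose momenta form a triangle of area $\Delta$ and unit normal ${\bf n}$. Their polarization tensors are ${\bf e}_a{\bf e}_a$, with ${\bf e}_a=({\bf n}\times\hat{\bf k}_a+is_a{\bf n})/\sqrt2$ and $s_a=\pm1$.

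Define $t_1=({\bf e}_2\cdot{\bf e}_3)({\bf e}_1\cdot{\bf k}_2)$ and its cyclic images. One ordering of the waves in the cubic term gives $2t_1t_2+t_2^2$. The six orderings sum to $2W$, where $W=(t_1+t_2+t_3)^2$. With $\sigma=\sum_as_ak_a$ we have
\begin{equation}
{\bf e}_1\cdot{\bf k}_2=\frac{\sqrt2\Delta}{k_1},\qquad
{\bf e}_2\cdot{\bf e}_3=\frac{\sigma(2s_1k_1-\sigma)}{4k_2k_3},
\end{equation}
and so $W=\Delta^2\sigma^4/[8(k_1k_2k_3)^2]$. Up to polarization phases, the equation of motion is
\begin{equation}
(a^2h_{\bf k}')'+k^2a^2h_{\bf k}=\frac{a^2}2\int\frac{d^3p}{(2\pi)^3}\sum W h_{\bf p}h_{\bf q},
\label{second}
\end{equation}
where ${\bf q}={\bf k}-{\bf p}$ and the sum runs over the helicities of ${\bf p}$ and ${\bf q}$.

In the z-stage we may normalize $a=\tau^{\lambda+1/2}$, with $\lambda=3(1-w)/[2(1+3w)]$. The range $0\le w\le1$ is $0\le\lambda\le3/2$. The linear solutions are $A{\cal J}+B{\cal N}$, where
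\begin{equation}
{\cal J}=c_\lambda x^{-\lambda}J_\lambda(x),\qquad{\cal N}=c_\lambda x^{-\lambda}N_\lambda(x).
\end{equation}
Here $x=k\tau$, $c_\lambda=2^\lambda\Gamma(\lambda+1)$, and $N_\lambda$ is the Neumann function. At $x\gg1$ the two solutions have equal amplitudes and are a quarter period apart. Thus $A$ and $B$ are orthogonal quadratures with a common normalization. At linear order $A$ carries the variance $V_+$ and has power $\pi^2{\cal P}/k^3$ per helicity, while $B$ is negligible.

By variation of constants, $B'$ equals ${\cal J}$ times the source in (\ref{second}), divided by the Wronskian $a^2({\cal J}{\cal N}'-{\cal N}{\cal J}')=2c_\lambda^2/(\pi k^{2\lambda})$. As for induced gravitational waves \cite{domenech,gorji}, the time integral contains three Bessel functions. Here it is Sonine's integral \cite{watson},
\begin{multline}
\int_0^\infty\tau^{1-\lambda}J_\lambda(k\tau)J_\lambda(p\tau)J_\lambda(q\tau)\,d\tau\\
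=\frac{2^{\lambda-1}\Delta^{2\lambda-1}}{\sqrt\pi\,\Gamma(\lambda+\frac12)(kpq)^\lambda},
\end{multline}
valid for $\lambda>-1/2$ and a nondegenerate triangle. Well after horizon entry we therefore have
\begin{equation}
B_{\bf k}=\frac{b_\lambda}8\int\frac{d^3p}{(2\pi)^3}\sum\frac W\Delta\,\sin^{2\lambda}\!\vartheta\;A_{\bf p}A_{\bf q}.
\label{B2}
\end{equation}
Here $b_\lambda=\sqrt\pi\,\Gamma(\lambda+1)/\Gamma(\lambda+\frac12)$, and $\vartheta$ is the angle opposite the side $k$, so that $\sin\vartheta=2\Delta/pq$.

We keep only the region ${\cal D}$ given by $k\le p,q\le3k/2$. There $|k\pm p\pm q|\ge k/2$, so the time integrals for both $A$ and $B$ converge and are saturated near horizon entry. This also excludes soft modes, whose effect is a random time delay \cite{margalit}. Later propagation is treated as linear.

The omitted terms cannot cancel this contribution. The variance of $A\cos\theta+B\sin\theta$ is the squared norm of the vector it creates from the initial vacuum. Components with different numbers or momenta of initial gravitons are orthogonal, so their squared norms add. The one-graviton component contributes $V_+[\cos^2\theta+o(1)]$. A variance of order ${\cal P}V_+$ thus requires $\cos\theta\to0$, and the two-graviton component in ${\cal D}$ is then given by (\ref{B2}).

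Using Wick's theorem and $d^3p=2\pi pq\,dp\,dq/k$, we obtain at lowest order
\begin{equation}
\frac{V_-}{V_+}\ge\frac{b_\lambda^2}{2^{15}}\int_{\cal D}dp\,dq\,\frac{\sin^{4\lambda+2}\!\vartheta\,\sum\sigma^8}{k^2p^4q^4}\,\frac{{\cal P}(p){\cal P}(q)}{{\cal P}(k)} .
\end{equation}
The region has area $k^2/4$, and its integrand can be bounded factor by factor.
\begin{enumerate}
\item One helicity choice has $|\sigma|=k+p+q\ge\frac83\sqrt{pq}$. Hence $\sum\sigma^8/(pq)^4>2557$.
\item On ${\cal D}$ we have $0<\cos\vartheta\le7/9$, so $\sin^2\vartheta\ge32/81$. The constant $b_\lambda$ increases with $\lambda$, with $b_0=1$ and $b_{1/2}=\pi/2$. Thus $b_\lambda^2\sin^{4\lambda+2}\vartheta$ is at least $(32/81)^2$ for $\lambda\le1/2$, and at least $(\pi/2)^2(32/81)^4$ for $1/2\le\lambda\le3/2$. Both exceed $0.06$.
\item If the tensor tilt is at least $-0.1$, the last factor is at least $0.92\,{\cal P}(k)$. This includes the tilts $0$ to $0.22$ of Ref.~\cite{zfl}.
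\end{enumerate}
Since $2557\times0.06\times0.92/2^{17}>10^{-3}$, we find
\begin{equation}
\boxed{\ V_-\ge10^{-3}\,{\cal P}\,V_+\ }
\label{self}
\end{equation}
The squeezed factor of the noise ellipse, $(V_+/V_-)^{1/4}$, is therefore at most $(10^3/{\cal P})^{1/4}$. For ${\cal P}=10^{-10}$ this is $2\times10^3$. The linear theory of Ref.~\cite{zfl} gives more than $10^{13}$ at $100$ Hz.

\section{The Detectability}

We now convert (\ref{self}) into a ceiling on the spectrum. If $V_-<1/2$, then $n<V_+/2$ and hence $n{\cal P}<250$.

Inside the horizon the energy fraction per logarithmic interval is $\frac1{12}(k/aH)^2{\cal P}\,\overline{{\cal J}^2}$. Here $\overline{{\cal J}^2}=c_\lambda^2x^{-2\lambda-1}/\pi$ and $x=(\lambda+\frac12)k/aH$. At the end of the z-stage the fraction is
\begin{equation}
\frac{c_\lambda^2}{(\lambda+\frac12)^{2\lambda+1}}\,\frac{\cal P}{12\pi}\Big(\frac\nu{\nu_s}\Big)^{1-2\lambda}\le\frac{\cal P}{6\pi}\,\frac\nu{\nu_s},
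\end{equation}
because the first factor decreases from the value $2$ at $\lambda=0$. The later expansion multiplies the fraction by less than $10^{-4}$, an upper bound on the present radiation fraction. Multiplying this inequality for $\Omega_0$ by $\Omega_0=n\Omega_1$ gives
\begin{equation}
\Omega_0^2<\frac{250\times10^{-4}}{6\pi}\,\Omega_1\,\frac\nu{\nu_s}.
\end{equation}
By (\ref{omega1}), sub-vacuum noise at frequency $\nu$ requires
\begin{equation}
\Omega_0<1.1\times10^{-15}\Big(\frac\nu{100\,{\rm Hz}}\Big)^{5/2}\Big(\frac{10^{-11}\,{\rm Hz}}{\nu_s}\Big)^{1/2}.
\label{ceiling}
\end{equation}
For the range $\nu_s\ge10^{-4}$ Hz of Ref.~\cite{zfl}, the ceiling at $100$ Hz is below $4\times10^{-19}$. Table~\ref{tab} collects the three results.

\begin{table}[h]
\caption{\label{tab}The state of relic gravitons today, for $\nu\le10$ kHz.}
\begin{ruledtabular}
\begin{tabular}{lll}
Band & Initial state & Result\\
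\hline
$10^{-9}$ Hz to $0.03$ Hz & any & classical\\
$0.03$ Hz to $30\nu_s$ & any & classical\\
above $30\nu_s$ & squeezed vacuum & $V_-\ge\frac12$ or Eq.~(\ref{ceiling})\\
\end{tabular}
\end{ruledtabular}
\end{table}

Pulsar timing and the most sensitive part of the LISA band lie in (\ref{band1}). The relic field there is classical for any reheating history. Between $0.03$ Hz and $1$ Hz the ceiling is at most $1.1\times10^{-20}$, far below the reach of LISA.

Ground-based detectors are covered by (\ref{band2}) up to about $80\,(T_s/10^8\,{\rm GeV})$ Hz. This includes all the e-stage spectra of Ref.~\cite{zfl} in their band. For the remaining frequencies, consider two coincident and aligned interferometers with one-sided noise spectrum $S_n$. Their optimal signal-to-noise ratio is \cite{ar}
\begin{equation}
{\rm SNR}^2=2t_{\rm obs}\Big(\frac{3H_0^2}{10\pi^2}\Big)^2\int d\nu\,\frac{\Omega_0^2}{\nu^6S_n^2}.
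\end{equation}
Take $\sqrt{S_n}=10^{-25}\,{\rm Hz}^{-1/2}$ from $1$ Hz to $10$ kHz, which is better than LIGO-O5 or ET at every frequency, and observe for ten years. With (\ref{ceiling}) and $\nu_s\ge10^{-11}$ Hz, all frequencies that retain sub-vacuum noise together give ${\rm SNR}<0.02$.

The spectra themselves remain valid targets. The thermal noise adds only $\frac12\Omega_1\,{\rm tr}\,Y$ to $\Omega_0$, which is negligible. A single added graviton per mode, which corresponds to $\Omega_0\sim10^{-58}$ at $3$ mHz, already removes the nonclassicality.

The three results differ in strength. The first two rest on the assumptions of Sec.~\ref{sec:corr}, and the second also uses the Standard Model viscosity. The third is a lowest-order result for a constant $w$. It excludes sub-vacuum quadratures, but it does not exclude other nonclassical correlations. None of the results applies to gravitons produced after the relevant epoch, or to tests based on the vacuum fluctuations of gravity \cite{miyauchi}.

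\section{Summary}

We have extended the noise correlation of relic gravitons from a free pure state to the state that actually emerges from the hot universe. Viscosity gives a floor of $16\pi\eta/s$ times the vacuum variance, with a sharp threshold for classicality at $\eta/s=1/16\pi$. Photon scattering alone makes every initial state classical from $10^{-9}$ Hz to $0.03$ Hz. At the frequencies that these bounds do not reach, the cubic vertex gives $V_-\ge10^{-3}{\cal P}V_+$.

In the cosmologies considered, a relic background strong enough for LISA, LIGO-O5 or ET has no quadrature below the vacuum at the frequencies where it is seen. Its spectrum would reveal the early expansion history, but an ensemble of coherent waves would have the same noise correlation.

\end{document}
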